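\documentclass[10pt,twocolumn,amsmath,amssymb,aps,prl]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Undamped Higgs Mode in a Fermion Superfluid near a Feshbach Resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Higgs mode of an $s$-wave fermion superfluid is a discrete excitation, as a Feshbach resonance tunes the system from the BCS to the BEC regime. Within Gaussian fluctuation theory, we solve in closed form the uniform response of the two-channel model with background atom-atom, atom-molecule and molecule-molecule interactions, at any resonance width and temperature. For positive chemical potential and moderate background couplings, an undamped mode lies strictly below the pair-breaking threshold if and only if one combination of these couplings is positive. The standard one- and two-channel contact models, which have no such mode, are the marginal cases. For an attractive background we follow the mode through unitarity to its end on the BEC side, and find its exact range of existence in momentum. No gauge field is needed: the neutral and charged superfluids have the same mode at long wavelength.
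\end{abstract}
\maketitle

The amplitude, or Higgs, mode has been seen in several systems with a broken $U(1)$ symmetry. In superconductors it was identified by Raman scattering in NbSe$_2$~\cite{Sooryakumar,Littlewood} and by terahertz spectroscopy~\cite{Matsunaga}. With cold atoms it was observed for lattice bosons~\cite{Endres}, and later in strongly interacting Fermi gases~\cite{Behrle,Dyke}. In these Fermi gases the signal is broad or decays quickly, which raises the question of whether a resonant Fermi superfluid can have a sharp Higgs mode at all.

Liu, Zhai and Zhang addressed this question with a time-dependent Ginzburg-Landau theory of the BEC-BCS crossover~\cite{Liu}. They found that the mode loses its weight toward the BEC side, has no sharp peak near unitarity in a neutral gas, and is stabilized by coupling to a gauge field. Microscopic theories with a contact interaction give no discrete mode. At zero momentum there is only a threshold singularity, with oscillations that decay as a power of time~\cite{Volkov,Gurarie,Cea}. The same holds in the two-channel model without background scattering~\cite{Andreev,Yuzbashyan}. At finite momentum there is a damped pole on the second sheet~\cite{Andrianov,Kurkjian}, which survives the Coulomb interaction~\cite{Castin,Phan,Klimin}. On the other hand, the mode can be pushed into the gap by a charge-density-wave phonon~\cite{Littlewood}, by long-range or energy-dependent interactions~\cite{Gao,Althuser}, by strong correlations~\cite{Lorenzana}, by quantum fluctuations~\cite{Tian}, or by retardation~\cite{Dzero}. The work closest to ours is that of Barankov and Levitov~\cite{Barankov}. They argued that this also happens near a Feshbach resonance, using a phenomenological pairing kernel with particle-hole symmetry. To our knowledge, no criterion has been given in terms of the parameters of the resonance, nor one that holds through the crossover. In this Letter we derive a necessary and sufficient criterion of this kind.

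Our starting point is the zero-range two-channel model~\cite{Kokkelmans,Ohashi} with all background interactions retained ($\hbar=k_B=1$),
\begin{align}
H=\int d^3{\bf x}\Big[&\sum_\sigma\psi^\dagger_\sigma\Big(-\frac{\nabla^2}{2m}-\mu_0\Big)\psi_\sigma
-U_0\psi^\dagger_\uparrow\psi^\dagger_\downarrow\psi_\downarrow\psi_\uparrow\nonumber\\
&+b^\dagger\Big(-\frac{\nabla^2}{4m}+\nu_0-2\mu_0\Big)b\nonumber\\
&-g_0(b^\dagger\psi_\downarrow\psi_\uparrow+{\rm h.c.})\nonumber\\
&+\tfrac14 g_{aa}n_a^2+g_{am}n_an_b+\tfrac12g_{mm}n_b^2\Big].\label{H}
\end{align}
Here $b$ is the closed-channel molecule, and $n_a$ and $n_b$ are the atomic and molecular densities. The renormalized couplings $U,g$ and detuning $\nu$ give the scattering length $a_s=a_{\rm bg}-mg^2/4\pi\nu$, with $a_{\rm bg}=-mU/4\pi$. The last line contains the Hartree energies, which the usual pair-fluctuation theory omits. We linearize the time-dependent mean-field equations, which is the Gaussian or random-phase approximation. Every statement below is made within this theory, and the proofs are in the supplementary material.

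Let $\Delta>0$ be the order parameter and $\mu$ the atomic chemical potential including its Hartree shift. We write $\epsilon_k=k^2/2m$, $\xi_k=\epsilon_k-\mu$, $E_k=(\xi_k^2+\Delta^2)^{1/2}$ and $w_k=\tanh(E_k/2T)/2E_k$. With $\Pi=\sum_{\bf k}(w_k-1/2\epsilon_k)$, the resonance enters through three parameters,
\be
\rho=\frac{\Delta^2}{n_b},\qquad \lambda=\frac{U}{1-U\Pi},\qquad \Lambda=2\lambda-u,\label{par}
\ee
where $u=2g_{aa}-4g_{am}+g_{mm}$. The first measures the width of the resonance, and the second is the background attraction in the medium. The atoms enter through
\be
S(z)=\sum_{\bf k}\frac{w_k}{2\xi_k-z},\qquad {\cal G}(z)=\frac{S(z)}{Q(z)},
\ee
with $Q(z)=1+(\rho-\lambda z)S(z)$. At frequency $\omega$ we set $s^2=4\Delta^2-\omega^2$ and define $I$ and $J$ by $S(\pm is)=2J\pm isI$.

A uniform modulation $\delta\nu$ of the magnetic field changes the amplitude of the molecular condensate by $\delta n_b=-\chi\,\delta\nu$. We find
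\be
\chi=\frac{\chi_0}{1-\Lambda\chi_0},\qquad
\chi_0=2\Delta^2\,\frac{{\cal G}(is)-{\cal G}(-is)}{2is}.\label{chi}
\ee
The amplitude $\delta_a$ of the order parameter follows with the same denominator,
\be
\delta_a=-\frac{\Delta\,(\rho I-2\lambda J)}{Q(is)Q(-is)}\,\frac{\delta\nu}{1-\Lambda\chi_0}.\label{amp}
\ee
These expressions include the amplitude-phase coupling in full. Two of their properties organize the discussion.

(i) Let $r_0$ be the value of $I/(4\Delta^2I^2+4J^2)$ at $\omega=0$. We assume throughout that
\be
\lambda>-r_0,\qquad u\ge-2r_0 .\label{hyp}
\ee
For $T=0$ and $\Delta\ll\mu$ one has $r_0=1/N_0$, where $N_0$ is the density of states per spin at $\xi_k=0$. So Eq.~(\ref{hyp}) excludes only a strong repulsion in the pair channel or a strong Hartree attraction. It guarantees $\Lambda\chi_0(0)<1$.

(ii) For $\mu\ge0$, the function $\chi_0$ is positive in the whole gap and diverges at $\omega=2\Delta$. For $\lambda\geq0$ it also increases strictly with $\omega$.

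{\em Response without Background Scattering.} When $U=u=0$ we have $\Lambda=0$ and $\chi=\chi_0$. There is no pole, and the Higgs mode is the threshold singularity of Refs.~\cite{Andreev,Yuzbashyan}. The single-channel model is the limit $\rho\to\infty$. There $\rho^2\chi/2\Delta^2\to I/(4J^2+s^2I^2)$, which is the known amplitude propagator, again without a pole. Equation~(\ref{chi}) shows that both models are marginal: they sit exactly at the onset of binding.

{\em Including Background Scattering.} The undamped modes at zero momentum are the solutions of $\Lambda\chi_0(\omega)=1$. Properties (i) and (ii) then give our main result.

{\em For $\mu\ge0$, at any resonance width and any temperature with $\Delta>0$, there is an undamped mode with $0<\omega_H<2\Delta$ if and only if $\Lambda>0$. For $\lambda\ge0$ it is unique.}

Every equilibrium state with $a_{\rm bg}<0$ has $\lambda>0$. It also has $\mu>0$ whenever the Hartree-shifted detuning is non-negative. Without the Hartree terms $\Lambda=2\lambda$, so an arbitrarily small negative $a_{\rm bg}$ gives a sharp mode on the whole BCS side, unitarity included. For $a_{\rm bg}>0$ the gas has $\lambda<0$, and binding requires $u<2\lambda$. In that case we prove existence but not uniqueness.

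For $\mu>0$ and small $|\Lambda|$, the response near threshold is $\chi\simeq C/(s-\Lambda C)$, with
\be
C=\frac{\pi N_0\Delta\tanh(\Delta/2T)}{2\,|1+\rho S(i0)|^2}.\label{C}
\ee
For $\Lambda>0$ the pole has the form $Z/(\omega_H^2-\omega^2)$, where
\be
2\Delta-\omega_H\simeq\frac{\Lambda^2C^2}{4\Delta},\qquad Z\simeq2\Lambda C^2 .\label{weak}
\ee
The weight is of first order although the binding is of second order, as noted for the Eliashberg problem in Ref.~\cite{Dzero}. For $\Lambda<0$ the pole becomes a virtual state, and the threshold divergence is rounded off.

The criterion is simplest at a narrow resonance, $\rho|S(i0)|\ll1$, with a weak background, $|U\Pi|\ll1$. Let $a_{am}$ and $a_{mm}$ be the atom-molecule and molecule-molecule background scattering lengths, and $k_\mu=\sqrt{2m\mu}$. To first order in the scattering lengths, the mode is bound if and only if
\be
\bar a\equiv 8a_{\rm bg}-6a_{am}+a_{mm}<0.\label{abar}
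\ee
At $T=0$ its binding energy is $(k_\mu\bar a)^2\Delta/16$. After a small step in the field, $n_b$ oscillates without decay. For $\Delta\ll\mu$ the amplitude of this oscillation is a fraction $\pi k_\mu|\bar a|/4$ of the equilibrium shift. Stronger backgrounds bind the mode by an amount of order $\Delta$. For $\rho\to0$, $\Delta\ll\mu$ and $T=0$ we find $\omega_H=2\Delta\sin\theta$, where
\be
N_0\,\theta\,(\lambda\sin^2\theta-u/2)=\sin\theta\cos\theta.\label{theta}
\ee

The mode has both an amplitude part $\delta_a$ and a phase part $\delta_p$, in the ratio
\be
\Big|\frac{\delta_p}{\delta_a}\Big|=\frac{|1+2\rho J+\lambda s^2I|}{\omega_H\,|\rho I-2\lambda J|}.\label{ratio}
\ee
At fixed width this ratio vanishes as $\Lambda\to0^+$, so the pole leaves the threshold as a pure amplitude mode. If instead the resonance is made very narrow at fixed $\Lambda$, the mode is dominated by the relative phase of atom pairs and molecules, like a Leggett mode~\cite{Leggett}.

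{\em Disappearance in the BEC Regime.} For $\mu<0$ the continuum starts at $\omega_{\rm th}=2(\Delta^2+\mu^2)^{1/2}$, and $\chi_0$ stays finite there. For $a_{\rm bg}\le0$ there is at most one undamped mode, and it exists if and only if
\be
\Lambda\Delta^2\big[{\cal G}(2|\mu|)-{\cal G}(-2|\mu|)\big]>2|\mu|.\label{bec}
\ee
For $\Lambda>0$, this inequality always holds in an interval of negative $\mu$ next to zero. It always fails when $|\mu|\ge\Lambda n_b/2$. Where it turns into an equality, the mode has risen above $2\Delta$ and merges with the continuum, and its weight goes continuously to zero. The gradual fading found in Ref.~\cite{Liu} thus becomes a sharp end point.

{\em Range of Existence in Momentum.} Consider $T=0$, $\mu>0$ and $a_{\rm bg}<0$, without the Hartree terms. Set $\epsilon^b_q=q^2/4m$ and $d_q=\rho/\lambda+\epsilon^b_q$. For $0<q<2k_\mu$ there are exactly two undamped modes, the phonon and the Higgs mode, if
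\be
\lambda\Gamma(q)\,(d_q^2-4\Delta^2)+\epsilon^b_q\,d_q<4\Delta^2,\label{finiteq}
\ee
and exactly one otherwise. Here
\be
\Gamma(q)=\sum_{\bf k}\frac{\Omega}{4E_+E_-}\,\frac{({\bf k}\cdot{\bf q}/m)^2}{\Omega^2-4\Delta^2},\label{Gamma}
\ee
with $E_\pm=E_{{\bf k}\pm{\bf q}/2}$ and $\Omega=E_++E_-$. The left side of Eq.~(\ref{finiteq}) vanishes as $q\to0$. The Higgs branch is therefore undamped over a finite range of momenta, despite its coupling to the phase mode.

{\em Effects of Electric Charge.} We now give the atoms a charge $e$ and the molecules a charge $2e$. As in Ref.~\cite{Liu}, they interact through the scalar potential, $V_q=4\pi e^2/q^2$. The change in $\chi$ is of order $q^2$, so Eqs.~(\ref{chi})--(\ref{bec}) hold for the charged superfluid at $q\to0$. This extends to the model (\ref{H}) the insensitivity to charge known for a single channel~\cite{Cea,Phan}. At $T=0$ and $\lambda\geq0$ the pole stays real at small $q$, provided that $\omega_H$ differs from the plasma frequency. Under the conditions of Eq.~(\ref{finiteq}), the charged system never has more undamped modes than the neutral one at the same $q$.

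{\em Conclusion.} We have solved the Gaussian dynamics of a resonant Fermi superfluid with general background interactions. There are three main results. (i) For $\mu\ge0$ the Higgs mode is undamped exactly when $\Lambda>0$, whether or not the system has particle-hole symmetry. (ii) With an attractive background it passes through unitarity, and exists in the regions given by Eqs.~(\ref{bec}) and (\ref{finiteq}). (iii) The Anderson-Higgs mechanism neither creates nor destroys it at long wavelength.

A neutral gas can therefore have a sharp Higgs mode at resonance without the dynamical gauge field proposed in Ref.~\cite{Liu}. The binding energy falls as $\rho^{-4}$ for broad resonances, so narrow or intermediate resonances are the place to look. We have not computed the effect of a finite range of the potential, or the corrections beyond Gaussian order. The latter include collisions and decay into two phonons~\cite{Podolsky}. They will shift the line and give it a width, and this width may well depend on the charge.

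\clearpage
\begin{widetext}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\section{Supplementary Materials}

\subsection{Mean-field equations of the two-channel model}

Throughout, $\sum_{\bf k}=\int d^3{\bf k}/(2\pi)^3$. Let $L=\sum_{\bf k}1/2\epsilon_k$ with a momentum cutoff. The bare parameters are~\cite{Kokkelmans}
\be
U_0=\frac{U}{1+UL},\qquad g_0=\frac{g}{1+UL},\qquad \nu_0=\nu+gg_0L .
\ee
The $U_0$ term is decoupled in the pair channel, and its density channel is represented by $g_{aa}$. The atoms move in the pair field $\Delta=g_0b+U_0\langle\psi_\downarrow\psi_\uparrow\rangle$. The Hartree potentials of atoms and molecules are $V_a=g_{aa}n_a/2+g_{am}n_b$ and $V_b=g_{am}n_a+g_{mm}n_b$. In terms of the finite quantity $F=\langle\psi_\downarrow\psi_\uparrow\rangle-L\Delta$, the cutoff drops out:
\be
\Delta=gb+UF,\qquad i\partial_tb=\Big(-\frac{\nabla^2}{4m}+\nu-2\mu_0+V_b\Big)b-gF.\label{S:mf}
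\ee
In equilibrium $F=\Pi\Delta$ and $b=b_0$, with $n_b=b_0^2$. Writing $\mu=\mu_0-V_a$ and $\bar\nu=\nu+V_b-2V_a$, we have
\be
gb_0=(1-U\Pi)\Delta,\qquad \bar\nu-2\mu=\frac{g^2\Pi}{1-U\Pi},\qquad \rho=\frac{g^2}{(1-U\Pi)^2}.\label{S:eq}
\ee

Two facts follow for $U>0$. First, rotating the phase of $b$ at a fixed atomic state costs the energy $(\nu_0-2\mu_0+V_b)|\delta b|^2$. As $L\to\infty$ the coefficient tends to $\bar\nu-2\mu+g^2/U=\rho/\lambda$, so an equilibrium state has $\lambda>0$. Second, $\mu\le0$ implies $w_k<1/2\epsilon_k$ and hence $\Pi<0$. Equation~(\ref{S:eq}) then gives $\bar\nu<2\mu\le0$. Thus $\bar\nu\ge0$ implies $\mu>0$. For $U<0$ the model has a background bound state, and we consider the usual metastable gas with $1-U\Pi>0$.

To linearize, we define $f$ and $\eta$ by $\delta F=\Pi\,\delta\Delta+f$ and $\eta=\Delta\,\delta b/b_0$. Using Eq.~(\ref{S:eq}) in Eq.~(\ref{S:mf}) gives
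\be
\delta\Delta=\eta+\lambda f,\qquad i\partial_t\eta=-\frac{\nabla^2}{4m}\eta+\Delta(\delta\nu+\delta V_b)-\rho f.\label{S:lin}
\ee
We split $\delta\Delta=\delta_a+i\delta_p$, $f=f_a+if_p$ and $\eta=\eta_a+i\eta_p$ into real and imaginary parts, and then Fourier transform each part in time. Note that $\delta n_b=2\Delta\eta_a/\rho$.

\subsection{Response function at zero momentum}

A uniform $\delta V_a(t)$ is removed by a gauge transformation, which leaves $|\Delta|$ and $n_b$ unchanged. It replaces $\delta V_b$ by $\delta V_b-2\delta V_a$. Number conservation gives $\delta n_a=-2\delta n_b$, so that $\delta V_b-2\delta V_a=u\,\delta n_b$. The phase $\delta_p$ refers to this gauge.

The pseudospins~\cite{Anderson} $F_k=\langle c_{-{\bf k}\downarrow}c_{{\bf k}\uparrow}\rangle$ and $z_k=1-n_{{\bf k}\uparrow}-n_{-{\bf k}\downarrow}$ obey $i\dot F_k=2\xi_kF_k-\Delta z_k$ and $\dot z_k=-4\,{\rm Im}(\Delta^*F_k)$. Their equilibrium values are $w_k\Delta$ and $2w_k\xi_k$. With $\delta F_k=X_k+i(Y_k+w_k\delta_p)$, the linearized equations are
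\be
\dot X_k=2\xi_kY_k,\qquad \delta\dot z_k=-4\Delta Y_k,\qquad \dot Y_k+w_k\dot\delta_p=-2\xi_kX_k+\Delta\,\delta z_k+2w_k\xi_k\delta_a .
\ee
For the time dependence $e^{-i\omega t}$ with $\omega\ne0$, they give $Y_k=w_k(\omega^2\delta_p-2i\omega\xi_k\delta_a)/(4\xi_k^2+s^2)$ and $X_k=2i\xi_kY_k/\omega$. Now set $P=i\omega\delta_p$ and use
\be
I=\sum_{\bf k}\frac{w_k}{4\xi_k^2+s^2},\qquad J=\sum_{\bf k}\frac{w_k\xi_k}{4\xi_k^2+s^2}.
\ee
Summing over ${\bf k}$ yields $f_a=2JP-s^2I\delta_a$ and $f_p=-i\omega h$, where $h=IP+2J\delta_a$. These two relations combine into
\be
f_a\pm ish=S(\pm is)\,(P\pm is\delta_a).\label{S:fact}
\ee
This factorization is the one behind the solution of the integrable models~\cite{Volkov,Gurarie,Yuzbashyan}. The next step shows that the background interactions spoil it only through a single scalar term.

The real and imaginary parts of the second equation in (\ref{S:lin}) read $i\omega\eta_p=\Delta(\delta\nu+u\,\delta n_b)-\rho f_a$ and $\eta_a=-\rho h$. In particular $\delta n_b=-2\Delta h$. The first equation in (\ref{S:lin}) becomes
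\be
\delta_a=-\rho h+\lambda f_a,\qquad P=\Delta(\delta\nu+u\,\delta n_b)-\rho f_a+\lambda\omega^2h .
\ee
Since $\lambda(\omega^2+s^2)h=4\lambda\Delta^2h=-2\lambda\Delta\,\delta n_b$, these combine into
\be
P\pm is\delta_a=\Delta(\delta\nu-\Lambda\,\delta n_b)-(\rho\mp i\lambda s)(f_a\pm ish).
\ee
Together with Eq.~(\ref{S:fact}), this gives
\be
Q(\pm is)\,(P\pm is\delta_a)=\Delta(\delta\nu-\Lambda\,\delta n_b),\qquad
f_a\pm ish={\cal G}(\pm is)\,\Delta(\delta\nu-\Lambda\,\delta n_b).\label{S:sol}
\ee
Subtracting the two signs in the second relation gives $\delta n_b=-\chi_0(\delta\nu-\Lambda\delta n_b)$, which is Eq.~(\ref{chi}). The first relation gives Eqs.~(\ref{amp}) and (\ref{ratio}), because
\be
Q(\pm is)=1+2\rho J+\lambda s^2I\pm is(\rho I-2\lambda J).
\ee
We will also use the equivalent form
\be
\chi_0=2\Delta^2\,\frac{I+\lambda S(is)S(-is)}{Q(is)Q(-is)}.\label{S:chi0}
\ee

We show below that $Q(\pm is)\neq0$ in the gap. If $\delta\nu=\delta n_b=0$, then $(P,\delta_a)$ solves a homogeneous system with determinant $Q(is)Q(-is)$, so all the fluctuations vanish. Every eigenmode in the gap therefore has $\delta n_b\ne0$, and the eigenfrequencies are exactly the roots of $\Lambda\chi_0=1$.

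\subsection{Number of undamped modes at zero momentum}

We use the Herglotz representation~\cite{Teschl}. A function $G$ that is analytic in the upper half plane, with ${\rm Im}\,G\ge0$, can be written as
\be
G(z)=c_0+c_1z+\int d\sigma(x)\Big[\frac1{x-z}-\frac{x}{1+x^2}\Big],\qquad\text{so that}\qquad
\frac{G(is)-G(-is)}{2is}=c_1+\int\frac{d\sigma(x)}{x^2+s^2}.\label{S:herg}
\ee
Here $c_0$ is real, $c_1=\lim_{y\to\infty}G(iy)/iy\ge0$, and $\sigma$ is a positive measure. Wherever $G$ is continuous up to the real axis, $d\sigma/dx={\rm Im}\,G(x+i0)/\pi$. Both $S$ and $-1/S$ are functions of this kind.

{\em Positivity and the static bound.} For $s>0$ write $1/S(is)=p-isr$, with $p=2J/|S|^2$ and $r=I/|S|^2$. The density of states increases with $\xi$, and $w_k$ is even in $\xi_k$, so $J>0$ and $p>0$. Applied to $-1/S$, Eq.~(\ref{S:herg}) shows that $r$ decreases with $s$. Hence $r\ge r_0$ for $0<s\le2\Delta$, and $r+\lambda>0$ by Eq.~(\ref{hyp}). Since $Q(is)=S(is)[p+\rho-is(r+\lambda)]\ne0$, we find
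\be
\chi_0=\frac{2\Delta^2(r+\lambda)}{(p+\rho)^2+s^2(r+\lambda)^2}>0 .
\ee
At $\omega=0$ we have $s=2\Delta$, so $\chi_0(0)<1/[2(r_0+\lambda)]$. Equation~(\ref{hyp}) also gives $\Lambda\le2(r_0+\lambda)$. Therefore $\Lambda\chi_0(0)<1$.

{\em The case $\mu\ge0$.} As $s\to0$, the function $S(is)$ stays bounded. The integral $I$ diverges, as $s^{-1}$ for $\mu>0$ and as $s^{-1/2}$ for $\mu=0$. By Eq.~(\ref{S:chi0}), $\chi_0\to+\infty$. For $\Lambda>0$ the continuous function $\Lambda\chi_0$ thus runs from below $1$ to $+\infty$, and there is a root. For $\Lambda\le0$ it is never positive, and there is none.

If $\lambda\ge0$, then $-1/S+\lambda z-\rho$ is a Herglotz function, and so is its negative reciprocal ${\cal G}$. The bound $|{\cal G}(iy)|\le1/\rho$ gives $c_1=0$. Hence
\be
\chi_0=2\Delta^2\int\frac{d\sigma(x)}{x^2+4\Delta^2-\omega^2}.\label{S:spec}
\ee
The derivative $\chi_0'=d\chi_0/d\omega^2$ is strictly positive. The root is therefore unique and simple, and its residue is $Z=1/[\Lambda^2\chi_0'(\omega_H)]>0$.

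{\em The case $\mu<0$, $U\ge0$.} Now $s^2$ runs down to $-4\mu^2$, so we need ${\cal G}$ on the real axis. There $S(x)$ is positive and increasing for $x\le2|\mu|$. Using $2w_kE_k\le1$ and $E_k\ge\epsilon_k+|\mu|$, we obtain
\be
-\Pi\ \ge\ \sum_{\bf k}w_k\frac{E_k-\epsilon_k}{\epsilon_k}\ \ge\ |\mu|\sum_{\bf k}\frac{w_k}{\epsilon_k}=2|\mu|\,S(2|\mu|).
\ee
It follows that $\lambda xS(x)\le\lambda|\Pi|=U|\Pi|/(1+U|\Pi|)<1$ for all $x\le2|\mu|$. Thus $Q(x)>\rho S(x)>0$ and $0<{\cal G}(x)<1/\rho$ on this half line. The measure $\sigma$ is then supported in $[2|\mu|,\infty)$. By Eq.~(\ref{S:spec}), $\chi_0$ is positive and strictly increasing up to $\omega_{\rm th}$, where
\be
\chi_0(\omega_{\rm th})=\Delta^2\,\frac{{\cal G}(2|\mu|)-{\cal G}(-2|\mu|)}{2|\mu|}<\frac{n_b}{2|\mu|}.
\ee
This proves Eq.~(\ref{bec}), the uniqueness of the mode, and its absence for $|\mu|\ge\Lambda n_b/2$.

As $\mu\to0^-$, the integral $I(\omega_{\rm th})=\sum_{\bf k}w_k/[4\epsilon_k(\epsilon_k+2|\mu|)]$ diverges while $Q$ stays bounded. So Eq.~(\ref{bec}) holds near $\mu=0$ when $\Lambda>0$. Finally, $d\sigma/dx={\rm Im}\,S/\pi|Q|^2$ behaves as $(x-2|\mu|)^{1/2}$ at the edge. Hence $\chi_0'$ diverges at $\omega_{\rm th}$, and $Z\to0$ at the end point.

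\subsection{Weak binding and narrow resonances}

For $\mu>0$ the spectral density of $S$ is analytic near the origin. So $S(is)=S(i0)+O(s)$, with
\be
{\rm Im}\,S(i0)=\frac{\pi N_0}{4\Delta}\tanh\frac{\Delta}{2T},\qquad N_0=\frac{mk_\mu}{2\pi^2}.
\ee
Then $I={\rm Im}\,S(i0)/s+O(1)$, and Eq.~(\ref{S:chi0}) gives $\chi_0=C/s+O(1)$, with $C$ as in Eq.~(\ref{C}). The root lies at $s=\Lambda C[1+O(\Lambda)]$. Equation~(\ref{weak}) follows from $2\Delta-\omega_H\simeq s^2/4\Delta$ and $\chi_0'\simeq C/2s^3$.

To first order in the scattering lengths,
\be
\lambda=-g_{aa}=-\frac{4\pi a_{\rm bg}}{m},\qquad g_{am}=\frac{3\pi a_{am}}{m},\qquad g_{mm}=\frac{2\pi a_{mm}}{m}.
\ee
This gives $\Lambda=-2\pi\bar a/m$, that is, $\Lambda N_0=-k_\mu\bar a/\pi$. At a narrow resonance and $T=0$ we have $C=\pi N_0\Delta/2$. The root is then $s=k_\mu|\bar a|\Delta/2$, which gives the binding energy quoted after Eq.~(\ref{abar}).

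If also $\Delta\ll\mu$, then $J$ is negligible and $I=N_0\theta/\omega s$, where $\omega=2\Delta\sin\theta$. For $\rho\to0$, Eq.~(\ref{S:chi0}) reduces to $\chi_0=2\Delta^2I/(1+\lambda s^2I)$. The mode equation becomes $(\lambda\omega^2-2u\Delta^2)I=1$, which is Eq.~(\ref{theta}). For a weak background $\chi(0)\simeq N_0/2$. The relative amplitude of the oscillation after a step is then $Z/[\omega_H^2\chi(0)]\simeq\pi k_\mu|\bar a|/4$.

\subsection{Number of undamped modes at finite momentum}

Here $T=0$, $\mu>0$, $\lambda>0$, and the Hartree terms are absent. The atomic response is the standard one~\cite{Kurkjian},
\be
f_a=-M_-\delta_a+KP,\qquad f_p=-M_+\delta_p-i\omega K\delta_a,
\ee
where
\be
M_\pm=\sum_{\bf k}\Big[\frac1{2E_k}-\frac{W_\pm^2\,\Omega}{\Omega^2-\omega^2}\Big],\qquad K=\sum_{\bf k}\frac{W_+W_-}{\Omega^2-\omega^2}.
\ee
The coherence factors satisfy $W_\pm^2=(E_+E_-+\xi_+\xi_-\pm\Delta^2)/2E_+E_-$ and $W_+W_-=(\xi_+/E_++\xi_-/E_-)/2$. Replacing $1/2E_k$ by $\Omega/4E_+E_-$ under the sum, we obtain
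\be
M_+=\sum_{\bf k}\frac{\Omega}{4E_+E_-}\,\frac{(\xi_+-\xi_-)^2-\omega^2}{\Omega^2-\omega^2},\qquad
M_-=\sum_{\bf k}\frac{\Omega}{4E_+E_-}\,\frac{(\xi_+-\xi_-)^2+4\Delta^2-\omega^2}{\Omega^2-\omega^2}.
\ee
Thus $M_+(0)>0$, $M_->0$ for $\omega\le2\Delta$, and $M_-(2\Delta)=\Gamma(q)$. The Minkowski inequality gives $\Omega^2-4\Delta^2\ge(|\xi_+|+|\xi_-|)^2$. So $\Gamma$ is finite, and it tends to zero with $q$ by dominated convergence.

Let $B=i\omega\eta_p$. Equations (\ref{S:lin}) state that $(\delta_a,\eta_a,P,B)$ is a null vector of the real quadratic form
\be
{\cal F}=\frac{(\delta_a-\eta_a)^2}{\lambda}+\frac{\epsilon_q^b}{\rho}\eta_a^2+M_-\delta_a^2
+\frac1{\omega^2}\Big[\frac{(P-B)^2}{\lambda}+\frac{\epsilon_q^b}{\rho}B^2+M_+P^2\Big]
-2K\delta_aP-\frac2\rho\eta_aB .
\ee
Its frequency derivative is
\be
\frac{\partial{\cal F}}{\partial\omega^2}=-\frac1{\omega^4}\Big[\frac{(P-B)^2}{\lambda}+\frac{\epsilon_q^b}{\rho}B^2+M_+(0)P^2\Big]
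-\sum_{\bf k}\frac{(\Omega W_-\delta_a+W_+P)^2}{\Omega(\Omega^2-\omega^2)^2}.
\ee
This is negative unless $\delta_a=P=B=0$, and no nonzero null vector has that form. The eigenvalues of ${\cal F}$ therefore cross zero only downward. As $\omega\to0$, the form ${\cal F}$ is positive definite. So the number of undamped modes equals the number of negative eigenvalues of ${\cal F}$ just below $2\Delta$. This number is at most two, because the $(\delta_a,\eta_a)$ block is positive definite.

For $0<q<2k_\mu$, the minimum $\Omega=2\Delta$ is reached on the circle $\xi_+=\xi_-=0$. Near this circle $\xi_+$ and $\xi_-$ are regular transverse coordinates, $\Omega-2\Delta\simeq(\xi_+^2+\xi_-^2)/2\Delta$, $W_+\simeq1$, and $W_-$ vanishes linearly. As $\omega\to2\Delta$, therefore, $M_+\to-\infty$ logarithmically while $K$ and $M_-$ stay finite. The direction $P$ always supplies one negative eigenvalue. There is a second one if and only if the $P=0$ block has a negative eigenvalue at $\omega=2\Delta$. The $(\delta_a,\eta_a)$ part of that block is positive definite, so this happens exactly when the following determinant is negative:
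\be
\det\begin{pmatrix}\lambda^{-1}+\Gamma&-\lambda^{-1}&0\\-\lambda^{-1}&d_q/\rho&-1/\rho\\0&-1/\rho&d_q/4\Delta^2\rho\end{pmatrix}
=\frac{\lambda\Gamma(d_q^2-4\Delta^2)+\epsilon_q^bd_q-4\Delta^2}{4\lambda\Delta^2\rho^2}.
\ee
This is Eq.~(\ref{finiteq}). If the determinant vanishes, monotonicity makes the block non-negative for all $\omega<2\Delta$, and there is only one mode.

\subsection{Response in the presence of the Coulomb interaction}

The scalar potential couples to $n=n_a+2n_b$, with a neutralizing background. In terms of the responses of the neutral system, the charged response is
\be
\chi^{(e)}=\chi-\frac{V_q\,\chi_{bn}\chi_{nb}}{1+V_q\chi_{nn}}.\label{S:coul}
\ee
At $q=0$ a potential coupled to $n$ is a pure gauge, and $n$ is conserved. Hence $\chi_{bn}=\chi_{nb}=0$ there. For ${\rm Im}\,\omega>0$ the kernels are smooth and even in ${\bf q}$, so both responses are $O(q^2)$. At $T=0$ the same is true for real $\omega$ in the gap, away from the poles.

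Atoms and molecules have the same ratio of charge to mass, so a uniform force accelerates the gas rigidly. The continuity equation then gives $\chi_{nn}=-nq^2/m\omega^2+O(q^4)$. The denominator in Eq.~(\ref{S:coul}) tends to $1-\omega_p^2/\omega^2$, with $\omega_p^2=4\pi ne^2/m$. Thus $\chi^{(e)}-\chi=O(q^2)$. The same argument applies to the response of $\delta_a$.

Now take $T=0$, $\lambda\ge0$ and $\omega_p\neq\omega_H$. The determinant of the charged linear system is the neutral determinant times $1+V_q\chi_{nn}$. It is analytic in a small disc around $\omega_H$ and real on the real axis. As $q\to0$, it converges uniformly on the boundary of the disc to a function with one simple zero inside. By Rouch\'e's theorem, it has exactly one zero in the disc for small $q$. That zero is real, since complex zeros come in conjugate pairs.

Finally, consider any $q$ in the setting of the preceding subsection. The static amplitude and phase blocks of ${\cal F}$ are positive definite, so the neutral state is stable and $\chi_{nn}$ has non-negative spectral weight. In the gap, $\chi_{nn}$ is therefore positive below its first pole and increases between poles. So $1+V_q\chi_{nn}$ has no zero below the first pole, one zero between consecutive poles, and at most one above the last. Modes that do not couple to the density are unchanged. The Coulomb interaction thus cannot increase the number of undamped modes.

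\end{widetext}
\end{document}
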